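# A first-order barrier for the convergence of high-order schemes for nonlinear scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a counterpart of Godunov's order barrier in which monotonicity is replaced by convergence to the entropy solution. Consider a conservative method, explicit or implicit, that is differentiable at a constant state and whose linearization is dissipative and at least second-order accurate. We show that, for a smooth flux with one inflection point, it has an exact travelling wave converging to an entropy-violating shock. Limiters that are inactive on smooth monotone data do not remove the obstruction. When the order of the linearized scheme is odd and its nonlinear terms are cubic, such waves exist near every nondegenerate, nonsonic inflection point, for an open dense set of time steps. We obtain a similar result for the entropy stable space-time discontinuous Galerkin spectral element method (DGSEM) and the Buckley–Leverett flux, with or without sensor-based graph viscosity.

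## 1. Introduction

We study the approximation of

$$\partial_tu+\partial_xf(u)=0\quad\text{in }\mathbb R\times(0,\infty),\qquad u(\cdot,0)=u_0, \tag{1.1}$$

with a locally Lipschitz flux. Kružkov's solution [Kr] is the bounded weak solution that dissipates every convex entropy. Let $S$ equal $u_-$ for $x<\sigma t$ and $u_+$ for $x>\sigma t$, and set

$$J(u)=f(u)-f(u_-)-\sigma(u-u_-).$$

Then $S$ is a weak solution when $J(u_+)=0$. By Oleinik's chord condition, it is not an entropy solution if $J$ takes both signs between $u_-$ and $u_+$. We call such a shock *nonclassical*.

Renac [Re] proved that the time implicit DGSEM satisfies the maximum principle and all entropy inequalities, for any time step, once a graph viscosity is added. The resulting scheme is first-order accurate. Without the viscosity it satisfies one entropy inequality, and his Buckley–Leverett computations approach wrong solutions. To recover accuracy he switches the viscosity off with the Persson–Peraire indicator [PP], and he suggests flux limiting as an alternative; see also [FR]. Recent high-order schemes enforce finite [LGJS] or infinite [WS] families of entropy inequalities, and convergence is proved in [WS] for strictly convex fluxes. This raises the question whether first-order dissipation is needed for convergence when the flux is not convex.

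The classical barriers do not answer it. Monotone schemes [Go, HHL] and E-schemes [Os] are first-order accurate, but these properties are only sufficient conditions for convergence. Entropy-violating stationary shocks are known for particular schemes, such as Lax–Wendroff [HHL]. For nonconvex fluxes, Hayes and LeFloch [HL] predicted nonclassical limits from the equivalent equation. Numerical evidence covers finite differences [HL, LM], limited schemes [KPP], WENO and DG methods [QS], and summation-by-parts methods [LR]. Nonclassical waves have been constructed for continuous third- and fourth-order regularizations [JMS, BS], while the existence theory of discrete profiles in [Je, MR, Mi] concerns admissible shocks. We know of no published existence theorem for nonclassical profiles of a general high-order scheme.

We prove three such theorems. They hold for any number of unknowns per cell and any order $r\ge2$.

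- **Theorem 3.1.** Every regular method (Definition 2.1) has a nonclassical profile for a flux made of a linear part and a sigmoid.
- **Theorem 4.1.** Every method that is regular on nearly affine data has a monotone nonclassical profile for some flux. This covers standard limiters.
- **Theorem 5.1.** For a prescribed flux, nonclassical profiles exist near its inflection points. This covers Runge–Kutta DG and WENO schemes and, under a sign condition met by the Buckley–Leverett flux, the DGSEM of [Re].

The mechanism behind Theorem 3.1 is that, for $r\ge2$, the polynomial $1\pm\mu^r$ has roots on both sides of the imaginary axis. This fails for $r=1$. We borrow two classical devices: a nearly discontinuous nonlinearity, as in McKean's model of fronts [Mc], and a slowly drifting parameter, as in Conley's theory of connecting orbits [Rk].

Section 2 describes the schemes and their profile equation. Sections 3, 4 and 5 contain the three theorems, Section 6 applies them, and Section 7 states what remains open.

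## 2. Conservative schemes and their profiles

### 2.1. The schemes

The mesh is uniform with size $h$, and $\lambda=\Delta t/h$. The vector $U_j^n\in\mathbb R^N$ collects the unknown values in cell $j$ at step $n$, including stage values. Its first entry is $u_j^n$, and a constant state is written $u\mathbf 1$. Let $[U]_j^n$ be the array of the $U_{j+i}^{n+m}$ with $|i|,|m|\le R$, where $R\ge1$ is fixed. Let $\operatorname{osc}[U]$ be the difference between its largest and smallest entries. A *scheme* is a system

$$\mathcal A[U]_j^n-\mathcal A[U]_j^{n-1}+\mathcal F[U]_j^n-\mathcal F[U]_{j-1}^n=0,\qquad \mathcal G[U]_j^n=0\in\mathbb R^{N-1}. \tag{2.1}$$

Here $\mathcal A$ is linear, $\mathcal F$ and $\mathcal G$ are continuous, and on a constant state $u$ they take the values $u$, $\lambda f(u)$ and $0$. A *method* assigns a scheme to each product $\lambda f$.

Take a linear scheme $(\mathcal A,\mathcal F_0,\mathcal G_0)$ for $\lambda f(u)=\nu u$. Inserting $U_j^n=\zeta^nz^j\hat U$ gives a matrix whose determinant we denote by $\Delta(\zeta,z)$. We assume dissipativity and second-order accuracy:

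- **(L1)** The only zero of $\Delta$ with $|\zeta|=|z|=1$ is $(1,1)$, and $\partial_\zeta\Delta(1,1)\neq0$.
- **(L2)** The root $\zeta(\xi)$ of $\Delta(\cdot,e^{i\xi})$ with $\zeta(0)=1$ satisfies $\log\zeta(\xi)=-i\nu\xi+O(\xi^3)$.

By (L1), $\zeta(\xi)$ is not identically $e^{-i\nu\xi}$. So there are an integer $r\ge2$, the *order*, and a real $c\ne0$ such that

$$\log\zeta(\xi)=-i\nu\xi-c(i\xi)^{r+1}+O(\xi^{r+2}). \tag{2.2}$$

**Definition 2.1.** Let $I_s=[u_*-s,u_*+s]$. A method is *regular at $(u_*,\nu)$* if there are a linear scheme satisfying (L1)–(L2), constants $\Lambda,\eta_0>0$, and a function $\rho(s)\to0$ as $s\to0$, with the following property. If $\lambda f(u)=\nu u+g(u)$, if $s$ and $\operatorname{Lip}(g;I_s)$ are at most $\eta_0$, and if $[U]$ has its entries in $I_s$, then

$$|\mathcal F[U]-\mathcal F_0[U]-g(u)|+|\mathcal G[U]-\mathcal G_0[U]|\le\big(\Lambda\operatorname{Lip}(g;I_s)+\rho(s)\big)\operatorname{osc}[U]. \tag{2.3}$$

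Here $u$ is the first entry of the central cell. For $g=0$, (2.3) holds whenever the scheme is $C^1$ near the constant state $u_*$.

Throughout, $\nu=P/Q\neq0$ with $P,Q$ coprime and $Q\ge1$. A *nonclassical profile* is a solution of (2.1) of the form

$$U_j^n=\mathbf U_{Qj-Pn},\qquad \mathbf U_k\to u_\pm\mathbf 1\quad(k\to\pm\infty),$$

where $u_\pm$ form a nonclassical shock $S$ of speed $\sigma=\nu/\lambda$.

The associated piecewise constant functions $u_h$ converge boundedly a.e. to $S$ as $h\to0$. If the profile reaches its limits exponentially, then $u_h(t)$ has bounded variation uniformly in $h$, and $\|u_h(t)-S(t)\|_{L^1}\le Ch$. The entropy solution with datum $S(0)$ is self-similar and differs from $S$. By $L^1$ contraction, the entropy solution $u$ with datum $u_h(0)$ therefore satisfies

$$\|u_h(t)-u(t)\|_{L^1}\ge c_*t-Ch,\qquad c_*>0. \tag{2.4}$$

Thus no error bound that tends to zero can hold uniformly over a ball of BV data.

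### 2.2. The space-time DGSEM

Let $p,q\ge1$. Let $\omega_i$ and $D^p$ be the Gauss–Lobatto weights and differentiation matrix in space, and $\omega_m$ and $D^q$ those in time. Without graph viscosity, the scheme of [Fr, Re] reads $\omega_iT_i^m+\lambda\omega_mR_i^m=0$ in each space-time cell, with

$$T_i^m=2\omega_m\sum_lD^q_{ml}U_{ec}(U_i^m,U_i^l)+\delta_{m0}(U_i^0-U_i^-),$$

$$R_i^m=2\omega_i\sum_lD^p_{il}f_{ec}(U_i^m,U_l^m)+\delta_{ip}\big(\hat f^m_{j+1/2}-f(U_p^m)\big)-\delta_{i0}\big(\hat f^m_{j-1/2}-f(U_0^m)\big).$$

Here $U_i^-$ is the final value of the previous step and $\hat f$ is the Godunov flux. The functions $U_{ec}$ and $f_{ec}$ are the means of $u$ and $f(u)$ between two states, taken in the variable $\vartheta'(u)$, for a given $C^2$ entropy with $\vartheta''>0$. Replacing one equation by the sum of all of them gives the form (2.1).

**Lemma 2.2.** The DGSEM is regular at every $(u_*,\nu)$ with $\nu>0$, and $\rho=0$ if $\vartheta=u^2/2$. Its order satisfies $r\ge2\min(p,q)$. If $p<q$, or if $p=q$ and $\nu<1$, then $r=2p$ and $(-1)^{r/2}c<0$.

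*Proof.* If $\operatorname{Lip}g<\nu$, the Godunov flux is the upwind flux. The mean $U_{ec}$ differs from the arithmetic mean by $o(1)\operatorname{osc}$ as $s\to0$, and equals it for the square entropy. Moreover $\lambda f_{ec}=\nu U_{ec}+g(u)+O(\operatorname{Lip}g)\operatorname{osc}$. This gives (2.3).

Define $A_p(z)v=D^pv+\omega_0^{-1}(v_0-z^{-1}v_p)(1,0,\dots,0)^T$. Up to a nonzero constant factor,

$$\Delta=\det\big(A_q(\zeta)\otimes I+\nu I\otimes A_p(z)\big).$$

For $|z|=1$, summation by parts gives

$$2\operatorname{Re}\sum_i\omega_i\bar v_i(A_p(z)v)_i=|v_0-z^{-1}v_p|^2.$$

So the eigenvalues of $A_p(z)$ have nonnegative real part. If one has real part zero, its eigenvector is an eigenvector of the nilpotent matrix $D^p$. It is then constant, the eigenvalue is zero, and $z=1$. This eigenvalue is simple, because the left null vector $(\omega_i)$ is not orthogonal to constants. Hence $(1,1)$ is the only zero of $\Delta$ on the torus.

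The one-dimensional upwind DGSEM is the Lobatto IIIC method [BZ]. Its stability function $R_p$ is the $(p-1,p+1)$ Padé approximant of the exponential [HW, §§IV.3, IV.5], so

$$\log R_p(w)=w+(-1)^pC_pw^{2p+1}+O(w^{2p+2}),\qquad C_p>0.$$

The small eigenvalue $w/2$ of $A_p(z)$ satisfies $z=R_p(w)$. Hence $\partial_\zeta\Delta(1,1)\ne0$, and the principal root is given by $e^{i\xi}=R_p(w)$ and $\zeta=R_q(-\nu w)$. Eliminating $w$,

$$\log\zeta=-i\nu\xi+\nu(-1)^pC_p(i\xi)^{2p+1}-\nu^{2q+1}(-1)^qC_q(i\xi)^{2q+1}+O(\xi^{2\min(p,q)+2}).$$

The remaining claims follow. ∎

### 2.3. The profile equation

The substitution $u=u_*+s'v$ preserves (2.1), the linear scheme and (2.3). Additive constants in $g$ play no role. After such a substitution we will always have, on the data considered,

$$g(u)=\varepsilon(u-\psi(u)),\qquad \operatorname{Lip}g\le\Lambda_1|\varepsilon|,\qquad \text{left side of (2.3)}\le\Lambda_1|\varepsilon|\operatorname{osc}[U], \tag{2.5}$$

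with $\varepsilon$ small and $\Lambda_1$ independent of $\varepsilon$.

Let $z$ act on sequences as the shift $k\mapsto k+1$. Set $\nabla=1-z^{-1}$, $\mathbf e=(1,0,\dots,0)^T$, $u_k=\mathbf e^T\mathbf U_k$ and $\Pi=I-\mathbf 1\mathbf e^T$. Define Laurent polynomials $M,M'$ by

$$1-z^{-Q}=Q\nabla M,\qquad z^P-1=P\nabla M',$$

so that $M(1)=M'(1)=1$. For a travelling wave, the first equation of (2.1) is $Q\nabla(M\mathcal F-\nu M'\mathcal A)=0$. It is therefore enough to solve

$$M\mathcal F-\nu M'\mathcal A=\varepsilon\beta,\qquad\mathcal G=0,$$

for some constant $\beta$.

Let $B(z)$ be the matrix with first row $M\mathcal F_0-\nu M'\mathcal A$ and remaining rows $\mathcal G_0$. Set $B_\varepsilon=B+\varepsilon\mathbf e\mathbf e^T$. The system becomes

$$B_\varepsilon\mathbf U=\varepsilon\big(\mathbf e(\psi(u)+\beta)+E(\mathbf U)\big),\qquad |E(\mathbf U)_k|\le C\Lambda_1\operatorname{osc}_k\mathbf U. \tag{2.6}$$

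Here $-\varepsilon E$ has first component $M(\mathcal F-\mathcal F_0)-g(u)$ and remaining components $\mathcal G-\mathcal G_0$. The quantity $\operatorname{osc}_k\mathbf U$ is the sum of $|\nabla\mathbf U_l|+|\Pi\mathbf U_l|$ over a window of fixed size around $k$.

Call $\varepsilon\ne0$ *admissible* if $r$ is odd, or if $r$ is even and $(-1)^{r/2}c\,\varepsilon>0$. Set

$$c_0=\operatorname{sgn}(c\varepsilon),\qquad L=Q|c/\varepsilon|^{1/r}.$$

For admissible $\varepsilon$, the polynomial $1+c_0\mu^r$ has no root on the imaginary axis. Fix $\alpha>0$ such that its roots satisfy $|\operatorname{Re}\mu|>2\alpha$. Define

$$w_k=e^{\alpha|k|/L},\qquad K(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{ixy}\,dy}{1+c_0(iy)^r}.$$

Constants $C$ never depend on $L$.

**Lemma 2.3.** For small admissible $\varepsilon$, the operator $\varepsilon B_\varepsilon^{-1}$ is convolution with a kernel $\Gamma$ such that $\sum_k\Gamma_k\mathbf e=\mathbf 1$. The following bounds hold:

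| $X$ | $\big(\sum_k w_k^4\lvert X_k\rvert^2\big)^{1/2}$ | $\sum_k w_k\lvert X_k\rvert$ |
|---|---|---|
| $\Gamma$ | $\le CL^{-1/2}$ | $\le C$ |
| $\nabla\Gamma,\ \Pi\Gamma$ | $\le CL^{-3/2}$ | $\le CL^{-1}$ |
| $\nabla^2\Gamma,\ \nabla\Pi\Gamma$ | $\le CL^{-2}$ | $\le CL^{-3/2}$ |

Moreover, $\Gamma^{11}=\mathbf e^T\Gamma\mathbf e$ satisfies $\sup_k|L\Gamma^{11}_k-K(k/L)|\to0$ as $L\to\infty$.

*Proof.* We have $B(1)\mathbf 1=0$ and

$$\Delta(z^{-P},z^Q)=Q(1-z^{-1})\det B(z).$$

By (L1) and coprimality, $\det B\ne0$ on the unit circle away from $z=1$.

Let $b(z)$ be the minor of $B$ obtained by deleting its first row and column. Then $\det B_\varepsilon=\det B+\varepsilon b$. Also, $\partial_\zeta\Delta(1,1)$ is the determinant with rows $\mathcal A,\mathcal G_0$ at $(1,1)$. Adding all other columns to the first shows that it equals $b(1)$. So $b(1)\ne0$, and (2.2) gives, for $z=e^{\mu/L}$ near $1$,

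$$\det B_\varepsilon=\varepsilon b(1)\big[c_0\mu^r(1+O(\mu/L))+1+O(\mu/L)\big].$$

Consequently $|\det B_\varepsilon|\ge C^{-1}|\varepsilon|(1+|\mu|^r)$ for $|\operatorname{Re}\mu|\le2\alpha$ and $|\operatorname{Im}\mu|\le\pi L$. On this set,

$$|\varepsilon B_\varepsilon^{-1}|\le\frac{C}{1+|\mu|^r}.$$

The kernel of $B(1)$ is spanned by $\mathbf 1$, so $\Pi\operatorname{adj}B(1)=0$. Multiplication by $\Pi$, like multiplication by $\nabla$, therefore gains a factor $C(1+|\mu|)/L$ in this bound. Since $r\ge2$, Parseval's identity on $\operatorname{Re}\mu=\pm2\alpha$ gives the first column of bounds. Cauchy–Schwarz gives the second.

The symbol of $\Gamma^{11}$ is $\varepsilon b/\det B_\varepsilon$. It tends to $(1+c_0\mu^r)^{-1}$, and dominated convergence gives the last claim. Finally, $B_\varepsilon(1)\mathbf 1=\varepsilon\mathbf e$ gives the value of the sum. ∎

The next lemma is where high order enters.

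**Lemma 2.4.** Let $\Phi(x)=\int_{-\infty}^xK$. Then $K$ is continuous, $K(0)>0$, and

$$\operatorname{sgn}(x)\,(\Phi(x)-\Phi(0))\ge r^{-1}(1-e^{-\alpha|x|}).$$

*Proof.* The roots of $1+c_0\mu^r$ sum to zero because $r\ge2$. Hence the numbers $n_\pm$ of roots with $\pm\operatorname{Re}\mu>0$ are both positive. The residue theorem gives

$$\Phi(x)=\frac1r\sum_{\operatorname{Re}\mu>0}e^{\mu x}\quad(x\le0),\qquad \Phi(x)=1-\frac1r\sum_{\operatorname{Re}\mu<0}e^{\mu x}\quad(x\ge0).$$

Thus $\Phi(0)=n_+/r$ and $K(0)=r^{-1}\sum_{\operatorname{Re}\mu>0}\operatorname{Re}\mu>0$. The inequality follows by bounding each exponential by its modulus. ∎

All fixed points below come from the Schauder–Tychonoff theorem, applied to bounded closed convex sets of sequences with the topology of pointwise convergence. These sets are compact. Local continuous maps and convolutions with summable kernels are continuous on them.

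## 3. The barrier for regular methods

**Theorem 3.1.** Let a method be regular at $(u_*,\nu)$. Let $\chi:\mathbb R\to[0,1]$ be a $C^1$ function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. There is $\delta>0$ such that, for every small admissible $\varepsilon$ and every sufficiently small $s>0$, the scheme for

$$\lambda f(u)=(\nu+\varepsilon)u-\varepsilon s\,\chi\Big(\frac{u-u_*}{\delta s}\Big) \tag{3.1}$$

has a nonclassical profile with $u_+-u_-=s$. The profile reaches its limits exponentially, so (2.4) holds.

One may take $\chi$ smooth with a single convex-to-concave transition. Since $f$ is chosen after $\lambda$, the rationality of $\nu$ does not restrict the time step.

*Proof.* **Normalization.** Rescale to $u_*=0$ and $s=1$, so that $\psi(u)=\chi(u/\delta)$. The sequences below are bounded by a constant $A$ independent of $\delta$ and $L$. Taking the original $s$ so small that $\rho(As)\le|\varepsilon|$, we obtain (2.5) with $\Lambda_1=\Lambda_1(\delta)$.

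Let $H_k=1$ for $k\ge0$ and $H_k=0$ otherwise. Set $\|\Sigma\|^2=L^{-1}\sum_kw_k|\Sigma_k|^2$. For $\|\Sigma\|\le\theta\le1$, define

$$\mathbf U=\Gamma*(\mathbf eH+\Sigma)+\beta\mathbf 1,\qquad\mathcal T\Sigma=\mathbf e(\psi(u)-H)+E(\mathbf U),$$

where $\beta$ is chosen so that $u_0=0$. A fixed point of $\mathcal T$ solves (2.6).

**Position of the transition.** By Lemma 2.3 and Cauchy–Schwarz,

$$|\Gamma*\Sigma|+L|\nabla\Gamma*\Sigma|\le C\theta.$$

Also $\nabla(\Gamma*\mathbf eH)=\Gamma\mathbf e$. Using the uniform exponential tails of $\Gamma$, we get, uniformly in $k$ as $L\to\infty$,

$$u_k=\Phi(k/L)-\Phi(0)+O(\theta)+o(1),\qquad L\nabla u_k=K(k/L)+O(\theta)+o(1).$$

Apply Lemma 2.4, using the second formula for small $|k|/L$ and the first elsewhere. We can then fix $\theta$ and $c_1>0$ such that, for all large $L$,

$$\operatorname{sgn}(k)\,u_k\ge c_1\min(|k|/L,1). \tag{3.2}$$

If $\delta<c_1$, it follows that $\psi(u_k)=H_k$ for $|k|\ge\delta L/c_1$. Hence

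$$\|\psi(u)-H\|^2\le C(\delta+L^{-1}).$$

**The remainder.** Since $\sum_k\Pi\Gamma_k\mathbf e=0$, Lemma 2.3 gives $|(\Pi\Gamma*\mathbf eH)_k|\le C/(Lw_k)$. The same lemma and Young's inequality bound the norms of $\Gamma\mathbf e$, $\nabla\Gamma*\Sigma$ and $\Pi\Gamma*\Sigma$ by $C/L$. Therefore $\|E(\mathbf U)\|\le C\Lambda_1(\delta)/L$.

**Conclusion.** Choose $\delta$ small and then $L$ large. The map $\mathcal T$ preserves the ball $\|\Sigma\|\le\theta$, so it has a fixed point. The resulting profile tends exponentially to $u_-=\beta$ and $u_+=1+\beta$. By (3.2), $u_-<-\delta$ and $u_+>\delta$. Thus $g(u_-)=g(u_+)=\varepsilon\beta$, and $g(u)-\varepsilon\beta=\varepsilon(u-u_\pm)$ near $u_\pm$. This function takes both signs between the end states, so the shock is nonclassical. ∎

**Remark 3.2 (small first-order viscosity).** The proof uses only (2.5). It is unchanged if one adds any continuous conservative term bounded by $C|\varepsilon|\operatorname{osc}[U]$. A first-order viscosity with a sufficiently small coefficient therefore does not restore convergence. If the coefficient depends on $h$, so does the profile. The bounds are uniform, however, and a subsequence still converges to a nonclassical shock.

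## 4. Limited schemes

Most limiters are not differentiable at constant states, but are designed to leave smooth monotone data unchanged. An *affine wave* is a solution of the linear scheme of the form

$$U_j^n=\big(a_0+a_1(j-\nu n)\big)\mathbf 1+a_1\mathbf v,\qquad\mathbf e^T\mathbf v=0.$$

Since $b(1)\neq0$, the equations $\mathcal G_0=0$ determine $\mathbf v$ uniquely. For a nonconstant array, let $\tau[U]$ be its distance to the affine waves, divided by $\operatorname{osc}[U]$.

We call a method *regular on ramps* if Definition 2.1 holds with two changes:

- Estimate (2.3) is required only when $\tau[U]\le\eta_0$, and its right side may contain the additional term $\Lambda\tau[U]^r\operatorname{osc}[U]$.
- On such arrays, $\mathcal F$ and $\mathcal G$ depend continuously on $[U]$ and on the flux, in the $C^1$ topology of a neighborhood of the range of $[U]$.

**Theorem 4.1.** For every method that is regular on ramps, there is a Lipschitz flux for which the scheme has a nonclassical profile with the following properties. Each component of $\mathbf U_k$ is strictly increasing in $k$, takes values in $(u_-,u_+)$, and reaches its limits exponentially. The flux is $C^\infty$ on $(u_-,u_+)$.

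*Proof.* We prescribe the source in (2.6) and construct the flux from the solution. Take $\varepsilon$ small and admissible, take $s$ with $\rho(s)\le|\varepsilon|$, and rescale $I_s$ to $[-1,1]$. For $0<\kappa\le\alpha/2$, put

$$\chi_k=\tanh(\kappa k/L),\qquad m_k=\cosh^{-2}(\kappa k/L).$$

Note that $m_{k-l}\le e^{2\kappa|l|/L}m_k$. For $|\Sigma_k|\le L^{-1/2}m_k$, define $\mathbf U=\Gamma*(\mathbf e\chi+\Sigma)$. It tends to $\pm\mathbf 1$.

**Shape of the profile.** We have

$$\sum_l\Gamma^{11}_l=1,\qquad \sum_l|\Gamma_l|\,(e^{2\kappa|l|/L}-1)\le C\kappa.$$

Hence Lemma 2.3 gives

$$\nabla u_k=\frac{\kappa m_k}L\big(1+O(\kappa)\big)+O(L^{-3/2}m_k).$$

Fix $\kappa$ small, allowing constants to depend on it from now on. For large $L$, we have $\nabla u_k\asymp m_k/L$, and so $1-|u_k|\asymp m_k$.

In $\nabla^2\mathbf U$ and $\nabla\Pi\mathbf U$, place one difference on $\chi$ in the first term and use the last row of Lemma 2.3 for $\Sigma$. This yields

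$$|\nabla^2\mathbf U_k|+|\nabla\Pi\mathbf U_k|\le CL^{-2}m_k.$$

The last $N-1$ rows of $B_\varepsilon\mathbf U=\varepsilon(\mathbf e\chi+\Sigma)$ give $\mathcal G_0[\mathbf U]_k=O(L^{-2}m_k)$. Since $b(1)\ne0$, it follows that

$$\Pi\mathbf U_k=Q(\nabla u_k)\mathbf v+O(L^{-2}m_k).$$

Thus every component of $\mathbf U$ is increasing, and

$$\operatorname{osc}_k\mathbf U\le Cm_k/L,\qquad\tau\le C/L. \tag{4.1}$$

**Construction of the flux.** Extend $u_k$ as a step function on unit intervals centered at the integers. Convolve it with a fixed smooth, compactly supported probability density that is positive on $[-1,1]$. The result $\tilde u:\mathbb R\to(-1,1)$ is a smooth diffeomorphism, with $\tilde u'(y)\asymp L^{-1}\cosh^{-2}(\kappa y/L)$.

Define $\psi$ by $\psi(\tilde u(y))=\tanh(\kappa y/L)$, extend it by the constants $\pm1$, and set $g=\varepsilon(u-\psi(u))$. Then

$$\operatorname{Lip}\psi\le C,\qquad|\psi(u_k)-\chi_k|\le Cm_k/L.$$

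By (4.1), $\tau^r\le C|\varepsilon|$. So (2.5) holds on the arrays of $\mathbf U$.

**Fixed point.** Set $\mathcal T\Sigma=\mathbf e(\psi(u)-\chi)+E(\mathbf U)$, where $E$ is computed with this flux. Then

$$|(\mathcal T\Sigma)_k|\le Cm_k/L\le L^{-1/2}m_k.$$

Pointwise convergence of $\Sigma$ implies convergence of $\psi$ in $C^1_{loc}(-1,1)$, so $\mathcal T$ is continuous. A fixed point solves (2.6) with $\beta=0$.

**The shock is nonclassical.** We have $g(\pm1)=0$. With $\chi(x)=\tanh\kappa x$,

$$g(u_k)/\varepsilon=F(k/L)+o(1),\qquad F=K*\chi-\chi=-c_0K*\chi^{(r)}.$$

The Fourier transform of $F$ is not identically zero. Since $r\ge2$, we have $\int\chi^{(r)}=0$, and hence $\int F=0$. So $F$ takes both signs, and the same holds for $g$ when $L$ is large. ∎

## 5. Prescribed fluxes

**Theorem 5.1.** Let $f$ be $C^3$ near $u_*$, with $f''(u_*)=0$ and $f'''(u_*)\ne0$. Let $\nu=\lambda_*f'(u_*)$ be rational and nonzero, with $\lambda_*>0$. Assume one of the following:

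- **(a)** The method is regular at $(u_*,\nu)$, $\rho(s)=O(s^2)$, and $r$ is odd.
- **(b)** The method is the DGSEM with the square entropy, $\nu>0$, $r$ is even, and $(-1)^{r/2}c\,f'''(u_*)>0$.

Then, for every small $s>0$, the scheme with

$$\lambda=\frac{\nu}{f'(u_*)+f'''(u_*)s^2/6}$$

has a nonclassical profile with values in $I_{Cs}$.

These values of $\lambda$ fill a one-sided neighborhood of $\lambda_*$. The theorem therefore applies to an open dense subset of any interval of mesh ratios on which its hypotheses hold at all rational $\nu$.

We first prove a Liouville property, which is false for $r=1$.

**Lemma 5.2.** Let $c_0$ come from an admissible $\varepsilon$. Let $\phi$ be continuous with finitely many zeros, and suppose that $(v-\bar v)\phi(v)\ge0$ for some $\bar v$ and all $v$. Then every bounded solution of $c_0v^{(r)}+\phi(v)=0$ on $\mathbb R$ is constant.

*Proof.* All derivatives up to order $r$ are bounded, by interpolation. Put $y=v-\bar v$. Repeated use of the product rule gives

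$$c_0yy^{(r)}=-V'+Y.$$

Here $V$ is a linear combination of the products $y^{(i)}y^{(r-1-i)}$. We have $Y=0$ for odd $r$, and $Y=(y^{(r/2)})^2$ for even $r$ by admissibility. Thus $V'=y\phi(v)+Y\ge0$.

Since $V$ is bounded, $y\phi(v)$ is integrable. It is also uniformly continuous, so it tends to zero at infinity. Hence $v$ has limits at $\pm\infty$, and its derivatives of orders $1,\dots,r-1$ tend to zero. Every term of $V$ contains such a derivative, because $r\ge2$. So $V(\pm\infty)=0$ and $y\phi(v)\equiv0$. It follows that $v$ is constant. ∎

*Proof of Theorem 5.1.* **Step 1: truncation.** Let $T$ be the projection onto $[-A,A]$, and consider

$$A^2c_0v^{(r)}+(Tv)^3-Tv+A^2(v-Tv)=\beta,\qquad|\beta|\le1. \tag{5.1}$$

For some $A\geq 3$, all bounded solutions satisfy $|v|\le A-1$. Otherwise let $A\to\infty$, divide a solution by its supremum norm, and translate it so that its modulus at $0$ is at least $1/2$. A subsequence converges to a nonzero bounded solution of $c_0v^{(r)}+\phi(v)=0$, where $\phi(v)=v\min(a^2v^2,1)$ for some $a\ge1$, or $\phi(v)=v$. This contradicts Lemma 5.2. Fix such an $A$.

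Substitute $u=u_*+sv$, and keep the notation $\mathbf U,u_k$ for the rescaled sequences. Taylor's formula gives, up to a constant,

$$g=\varepsilon A^{-2}\gamma,\qquad\varepsilon=A^2\lambda f'''(u_*)s^2/6,$$

where $\gamma\to v^3-v$ in $C^1([-A,A])$ as $s\to0$. In both cases $\varepsilon$ is admissible. Condition (2.5) holds on $[-A,A]$ with the bounded function $\psi(v)=Tv-A^{-2}\gamma(Tv)$.

**Step 2: a drifting problem.** For $0<\varsigma\le L^{-2}$, set $\beta_k=\max(-1,\min(1,\varsigma k))$. Consider

$$\mathbf U=\Gamma*\Sigma,\qquad\Sigma=\mathbf e\big(\psi(u)+A^{-2}\beta_k\big)+E(T\mathbf U), \tag{5.2}$$

with $T$ acting entrywise. On the set $\sup|\Sigma|\le\sup|\psi|+2$, Lemma 2.3 gives $\operatorname{osc}_k\mathbf U+|E_k|\le C/L$. So this set is preserved for large $L$, and (5.2) has a solution in it.

We also consider *frozen* solutions: those in the same set for which $\beta_k$ is a constant in $[-1,1]$. Lemma 2.3 and the Arzelà–Ascoli theorem give the following property.

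> **(C)** For any drifting or frozen solutions with $L\to\infty$, and any indices $k_L$, a subsequence of $x\mapsto u_{k_L+\lfloor Lx\rfloor}$ converges locally uniformly to a bounded solution of (5.1), with $\beta=\lim\beta_{k_L}$.

Indeed, the limit solves $v=K*(Tv-A^{-2}((Tv)^3-Tv-\beta))$, which is (5.1). By Step 1, the truncation is inactive for large $L$. Frozen solutions then solve the scheme.

**Step 3: locating a transition.** Let $\beta^*=2/(3\sqrt3)$ and $v_c=1/\sqrt3$. For $|\beta|\ge\beta^*$, Lemma 5.2 applies to $v^3-v-\beta$, so bounded solutions of (5.1) are constant. For $\beta\ge\beta^*$, such a constant is either at least $2v_c$, or equal to $-v_c$ with $\beta=\beta^*$.

By (C), there is $\beta_0<\beta^*$ with the following property for large $L$. Wherever $\beta_k\ge\beta_0$, we have $u_k\ge1$ or $u_k\le-1/4$, and wherever $\beta_k=1$ we have $u_k\ge1$. Since $|\nabla u_k|\le C/L$, a drifting solution satisfies $u_k\ge1$ wherever $\beta_k\ge\beta_0$. Symmetrically, $u_k\le-1$ wherever $\beta_k\le-\beta_0$.

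Translate to $0$ the last index at which $u_k\le v_c$, and let $\varsigma\to0$ with $L$ fixed. A subsequence converges to a frozen solution with

$$|\beta|\le\beta_0,\qquad u_0\le v_c\le u_k\quad(k\ge1). \tag{5.3}$$

For $|\beta|\le\beta_0$, the equation $\gamma=\beta$ has three roots $v_1<v_2<v_c<v_3$ in $[-A,A]$. They are simple and separated, uniformly in $L$. A primitive $G$ of $\gamma-\beta$ satisfies $G(v_2)>\max(G(v_1),G(v_3))$.

It remains to prove that the limits of $\mathbf U$ are $v_1$ and $v_3$, since $\gamma-\beta$ changes sign between them. Steps 4 and 5 provide a Lyapunov function whose direction of monotonicity depends only on the scheme and the sign of $\varepsilon$. We treat the case in which $G$ increases from left to right. In the other case, reverse the direction of $k$ in the definition of $\beta_k$ and in (5.3).

**Step 4: case (b).** Multiply the DGSEM by the nodal values and sum over a cell. Summation by parts gives the square entropy balance [Fr]. Its dissipation $\mathcal D_k\ge0$ is a positively weighted sum of the terms

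$$\tfrac12(U_i^0-U_i^-)^2\quad\text{and}\quad\lambda\int_{u^+}^{u^-}(v-u^+)f'(v)\,dv,$$

where $u^\pm$ are the traces at the left interface. Since $f'>0$, it vanishes only if the jumps in time and space vanish.

Factoring out $\nabla$ as in Section 2.3, we obtain $\nabla\mathcal H_k=-\mathcal D_k$ for a continuous local function $\mathcal H$. On constant states, $d\mathcal H/dv=Qvg'(v)$. Hence every frozen solution has $\sum_k\mathcal D_k<\infty$. If it has limits $v_\pm$, an integration by parts gives

$$Q\varepsilon A^{-2}\big(G(v_+)-G(v_-)\big)=\sum_k\mathcal D_k. \tag{5.4}$$

We claim that a frozen solution with $|\beta|\le\beta_0$ and $\mathcal D\equiv0$ is constant. Use supremum norms, and let $\bar v\in[-A,A]$. From (5.2), $\|\operatorname{osc}\|\le CL^{-1}(\|u-\bar v\|+\|\operatorname{osc}\|)$. Therefore

$$\|\operatorname{osc}\|\le CL^{-1}\|u-\bar v\|. \tag{5.5}$$

As the jumps vanish, the nodal values define a continuous piecewise polynomial. In mesh units it satisfies $\partial_tU+\nu\partial_xU=O(|\varepsilon|\,\|\operatorname{osc}\|)$ at all nodes. On a rectangle of cells, a continuous piecewise polynomial with zero residual is a single polynomial in $x-\nu t$, of degree at most $\ell=\min(p,q)$.

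Choose a rectangle of fixed size containing cells for $\ell+2$ consecutive values of $k$. The linear functional $\nabla^{\ell+1}u_k$ vanishes on the kernel of the residual map, so it is bounded by the residual. Thus

$$\|\nabla^{\ell+1}u\|\le CL^{-r-1}\|u-\bar v\|.$$

The discrete Landau–Kolmogorov inequality [Di] states that $\|\nabla y\|^{\ell+1}\le C\|y\|^\ell\|\nabla^{\ell+1}y\|$. Since $r>\ell$, it gives $L\|\nabla u\|=o(1)\|u-\bar v\|$. Now (5.2), (5.5) and $\sum_l|l||\Gamma_l|\le CL$ yield

$$\|\gamma(u)-\beta\|\le C\big(L\|\nabla u\|+\|\operatorname{osc}\|\big)=o(1)\|u-\bar v\|.$$

So $u$ stays close to one root. Taking $\bar v$ to be that root and using its simplicity, we get $\|u-\bar v\|\le o(1)\|u-\bar v\|$. Together with (5.5), this proves the claim.

Return to the solution satisfying (5.3). Every limit of its translates at $\pm\infty$ has $\mathcal D\equiv0$, so it is a constant root. The steps of $\mathbf U$ are small and the roots are separated, so $\mathbf U$ has limits $v_\pm$. By (5.3), $v_+=v_3$ and $\mathbf U$ is not constant. The claim and (5.4) then give $G(v_-)<G(v_3)$. This forces $v_-=v_1$.

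**Step 5: case (a).** Write $r=2m-1$. Multiplying (5.1) by $v'$ shows that $G(v)$, plus a quadratic form in derivatives of $v$, has derivative $(-1)^mc_0A^2(v^{(m)})^2$. In this step $G$ and $\bar v_i$ refer to the limiting cubic.

For a bounded solution, $v^{(m)}\in L^2$. Limits of its translates at infinity are therefore bounded polynomials, hence constant roots. So every nonconstant bounded solution joins two roots, with $G(v_-)<G(v_+)$.

Take any sequence of solutions satisfying (5.3) with $L\to\infty$, and pass to a subsequence along which $\beta$ converges. By (C), the limit centered at $0$ has $v(0)=v_c$ and $v\ge v_c$ on $(0,\infty)$. It therefore joins $\bar v_1$ to $\bar v_3$, and

$$G(\bar v_1)<G(\bar v_3)<G(\bar v_2).$$

Fix a small $\eta>0$. Choose $X$ such that this limit is within $\eta/2$ of its end states for $|x|\ge X$.

Suppose that, along a subsequence, there is a first index $k_L>XL$ with $|u_{k_L}-\bar v_3|\ge\eta$. Then $k_L/L\to\infty$. The limit centered there is nonconstant and stays above $v_c$. Both its end states are then $\bar v_3$, which is impossible. Similarly, a last index $k_L<-XL$ with $|u_{k_L}-\bar v_1|\ge\eta$ would give a nonconstant solution ending at $\bar v_1$. This is impossible because $\bar v_1$ minimizes $G$ among the roots.

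Hence, for large $L$, the tails of $\mathbf U$ stay within $2\eta$ of $v_1\mathbf 1$ and $v_3\mathbf 1$. Let $\bar v$ be one of these two roots, and put $\varepsilon'=\varepsilon A^{-2}\gamma'(\bar v)$. This is admissible and comparable to $\varepsilon$. Equation (2.6) can be rewritten as $B_{\varepsilon'}(\mathbf U-\bar v\mathbf 1)=\varepsilon'\Sigma'$, with

$$|\Sigma_k'|\le C(\eta+o(1))|u_k-\bar v|+C\operatorname{osc}_k\mathbf U$$

in the corresponding tail. Let $\sigma'=\limsup|\Sigma'_k|$ in that tail. Lemma 2.3, applied to $\varepsilon'$, gives

$$\limsup|\mathbf U_k-\bar v\mathbf 1|\le C\sigma',\qquad\limsup\operatorname{osc}_k\mathbf U\le C\sigma'/L.$$

Thus $\sigma'\le C(\eta+o(1))\sigma'$. For small $\eta$ and large $L$ this forces $\sigma'=0$, so $\mathbf U$ has the required limits. ∎

## 6. Applications

**Corollary 6.1.** Consider the space-time DGSEM with $p,q\ge1$.

1. For every $\lambda>0$ and every choice of the entropy $\vartheta$, there is a smooth flux (3.1) with a nonclassical profile. This remains true if the graph viscosity coefficients of [Re] are positive but below a threshold independent of $h$.
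2. For every $\lambda>0$ and every $\vartheta$, there is a Lipschitz flux with a nonclassical profile whose nodal values all lie between the infimum and supremum of its initial data.
3. Let $f(u)=u^2/(u^2+a(1-u)^2)$ with $a>0$, and let $u_*$ be its inflection point in $(0,1)$. Take $\vartheta=u^2/2$. If $p=q$, nonclassical profiles exist for an open dense set of $\lambda\in(0,1/f'(u_*))$. If $p<q$, they exist for an open dense set of $\lambda>0$. These profiles also solve the scheme of [Re] with adapted graph viscosity.

*Proof.* The first two statements follow from Lemma 2.2, Theorem 3.1, Remark 3.2 and Theorem 4.1.

For the third, $f'>0$ on $(0,1)$, and $f''$ is a positive multiple of $2(1+a)u^3-3(1+a)u^2+a$. This polynomial has negative derivative on $(0,1)$, so $f'''(u_*)<0$. By Lemma 2.2, Theorem 5.1(b) applies.

The adapted viscosity vanishes when $\|u_h-\Pi_h^{p-1}u_h\|^2/\|u_h\|^2$ is below a fixed threshold in the cell, where $\Pi_h^{p-1}$ is the projection onto degree $p-1$. On our profiles this ratio is $O(s^2/u_*^2)$. ∎

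The second statement shows that the maximum principle and one entropy inequality together do not select the entropy solution. A limiter that acts only when those bounds are violated, such as that of [ZS], leaves the profile unchanged. In contrast, the first-order scheme of [Re] has no nonclassical profile, since summing its entropy inequalities along a profile gives Oleinik's condition.

**Remark 6.2 (uniqueness of the implicit step).** For the square entropy without viscosity, the implicit step has at most one solution in the range of states considered. Its linear part has symbol $A_q(\infty)\otimes I+\nu I\otimes A_p(z)$. The eigenvalues of $A_q(\infty)$ have positive real part, by the argument of Lemma 2.2. So the linear part is invertible on $\ell^\infty$, while the nonlinear part has Lipschitz constant $O(\operatorname{Lip}g)$. The profile is therefore not a spurious branch in that range.

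**Remark 6.3 (explicit methods).** Consider DG of any positive degree, or fifth-order finite volume WENO with a fixed positive regularization parameter. Use the Godunov flux and the three-stage third-order Runge–Kutta method.

For small $\nu>0$, (L1) holds. Indeed, the semidiscrete symbol is strictly damped except for the constant mode, and the stability polynomial has modulus below one on a punctured closed left half-disc. Also $r=3$, and the WENO weights differ from the linear ones by $O(\operatorname{osc}^2)$. Theorems 3.1 and 5.1(a) therefore apply.

**Remark 6.4 (TVD limiters).** Keep the same time stepping. MUSCL schemes with the monotonized central or Koren limiter coincide with linear schemes near affine waves. The van Leer and van Albada slopes differ from the centered slope by $O(\tau^2)\operatorname{osc}$, and the corresponding linear scheme has $r=2$. Theorem 4.1 applies to all four.

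## 7. Concluding remarks

A conservative method that behaves like a dissipative high-order linear scheme on small smooth data has entropy-violating discrete shocks for some nonconvex flux. This holds with or without an entropy inequality, and the limiters above do not prevent it. Planar waves extend the conclusion to tensor-product schemes in several dimensions. A high-order method that converges for all fluxes must leave this class, as do the mesh-dependent shock capturing of [JJS] and the entropy-based reconstruction of [BBP].

The results have the following limits.

- The initial data are the discrete profiles themselves, which converge to a Riemann datum. We do not prove that the profiles are stable, or that they attract the standard projection of that datum. If that projection does lead to the entropy solution, then (2.4) shows that an $O(h)$ change of the data changes the result by order one.
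- Minmod MUSCL and ENO schemes are not regular on ramps and are not covered.
- For a prescribed flux, the case of even order with the opposite sign in Theorem 5.1(b) remains open. So does the case of an individual mesh ratio outside the dense set.
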